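\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem \ref{main}}
\newtheorem*{theoremB}{Theorem \ref{linear}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ve}{\mathrm{ve}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Conn}{\mathsf{Conn}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
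\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Higher holonomies: connections and smooth functors\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that higher connections are equivalent to smooth higher parallel transport in every dimension. For any Lie $n$-groupoid $G$, bundles with fake flat $G$-connection on a manifold are equivalent to smooth functors from its thin path $n$-groupoid to $G$, and flat bundles are equivalent to smooth functors from its fundamental $\infty$-groupoid. The equivalence is unique, and it holds with the tangent bundle replaced by any Lie $\infty$-algebroid. We also prove that, for every Lie $\infty$-algebroid, the integration functor for representations up to homotopy is a quasi-equivalence onto the smooth representations of the $\infty$-groupoid.
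\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to show that a higher connection is the same thing as its holonomies. Arias Abad and Sch\"atz \cite{AS2} compared two theories of higher parallel transport and found that they agree on surfaces. Both theories lead from differential forms to representations of a higher groupoid of paths. We prove that in both cases this passage is an equivalence, in all dimensions.

The first theory concerns connections with values in higher groups. For a Lie group, bundles with connection are equivalent to smooth functors on the groupoid of paths modulo thin homotopy \cite{Barrett,CP,SW1}. Building on Baez-Schreiber \cite{BaezS}, Schreiber-Waldorf \cite{SW2,SW3} proved the corresponding statement for strict Lie $2$-groups. The expectation that $n$-connections are smooth $n$-functors for every $n$ has guided the subject since then, see \cite{SSS}. For abelian coefficients there are results of this kind, with various notions of thinness, by Mackaay-Picken \cite{MP}, Gajer \cite{Gajer} and Scalbi \cite{Scalbi}. For non-abelian coefficients and $n\ge 3$, holonomies were constructed by Faria Martins-Picken \cite{FP} for $2$-crossed modules and by Kapranov \cite{Kap} for crossed complexes. As far as we know, no equivalence has been proved in that range.

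Let $G$ be a Lie $n$-groupoid, not necessarily strict, and let $A$ be a Lie $\infty$-algebroid. The main example is $A=TM$. We write $\Conn_p(A,G)$ for the $\infty$-groupoid of $G$-bundles with a connection whose curvature vanishes in form degrees $\le p$. These are the fake flat connections when $p=n$ and the flat ones when $p>n$. We write $\PP_p(A)$ for the smooth simplicial set of simplices of rank $\le p$ in $A$. Thus $\PP_n(TM)$ is a simplicial model for the thin path $n$-groupoid, and $\PP_\infty(A)=\pi_\infty(A)$ is the fundamental $\infty$-groupoid. Finally, $\Rep(\PP_p(A),G)$ is the space of smooth functors, that is, of maps between the associated stacks. Our main result is:

\begin{theoremA}
Let $G$ be a Lie $n$-groupoid, $A$ a Lie $\infty$-algebroid and $n\le p\le\infty$. There is an equivalence
\[\Hol:\Conn_p(A,G)\xrightarrow{\ \simeq\ }\Rep(\PP_p(A),G),\]
natural in $A$ and $G$. Up to a contractible space of choices, it is the only map which is natural in $A$ and preserves the underlying bundle.
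\end{theoremA}

So every fake flat connection has holonomies, they determine it up to gauge equivalence, and every smooth system of holonomies comes from a connection. By the last assertion, all natural constructions of these holonomies are equivalent.

The second theory concerns flat superconnections, or representations up to homotopy. Following Igusa \cite{I} and Block-Smith \cite{BS}, Arias Abad-Sch\"atz \cite{AS1} used iterated integrals to construct an $\mathsf{A}_\infty$-functor $\int$ from the representations up to homotopy of a Lie algebroid $A$ to those of $\pi_\infty(A)$. Holtrop-Pedregal \cite{HP} extended it to Lie $\infty$-algebroids. The higher Riemann-Hilbert correspondence of \cite{BS} says that $\int$ is a quasi-equivalence for $A=TM$. Zeng has proved such a statement for regular foliations \cite{Z1} and for one singular foliation of the plane \cite{Z2}. We prove it in general. The target must consist of representations which depend smoothly on the simplex, as one already sees for $A=0$.

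\begin{theoremB}
For every Lie $\infty$-algebroid $A$, the integration functor
\[\int:\Rep_\infty(A)\to\Rep^{\mathrm{sm}}_\infty(\pi_\infty(A))\]
is a quasi-equivalence.
\end{theoremB}

The proof of Theorem \ref{main} uses no formula for holonomies. We show that a flat connection on a family of contractible leaves is pulled back from the parameter space (\S\ref{s:poincare}), and that a connection on $A$ is the same as the coherent system of its pullbacks to all such families (\S\ref{s:pullbacks}). The second statement reduces, one form degree at a time, to a vanishing theorem for the derived functors of natural differential forms (\S\ref{s:natural}). This vanishing theorem is the main new ingredient. Its degree zero part, which is close in spirit to Freed-Hopkins \cite{FH}, is also the starting point for Theorem \ref{linear}.

Two other works are closely related. Nuiten \cite{Nuiten} proved a non-abelian van Est theorem and a form of Lie's second theorem for finite dimensional derived stacks, under connectivity assumptions. The flat case of Theorem \ref{main} is a counterpart of his result for $\pi_\infty(A)$, and Proposition \ref{poincare} is a version of its simplest case. Bunk-M\"uller-Nuiten-Szabo \cite{BMNS} define fake flat connections on $\infty$-bundles in derived geometry, with parallel transport as a motivation. We use a more elementary definition and do not compare the two.

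\begin{conventions}
Manifolds are finite dimensional, Hausdorff and second countable, and $n$ is finite. We write $\Delta_k$ for the geometric simplex and $\Delta[k]$ for the simplicial one. A stack is a sheaf of $\infty$-groupoids for open covers. Stackification preserves finite homotopy limits, and on a manifold equivalences of stacks are detected on stalks \cite[\S6.2.2, \S7.2]{HTT}.

A graded algebra is a non-negatively graded commutative $\R$-algebra $B$ with a $C^\infty$-ring structure on $B^0$ \cite{MR}. Morphisms and derivations respect this structure. We put $B^{\le q}=B/B^{>q}$ and $B^{<q}=B^{\le q-1}$. For a manifold $X$ and a $C^\infty$-ring $R$ we put $X(R)=\Hom(C^\infty(X),R)$. This preserves transverse pullbacks in $X$, and limits and filtered colimits in $R$. We will often use the following standard fact.
\begin{itemize}
\item[(L)] Let $\rho:X\to X'$ be a submersion and $R'\to R$ a surjection whose kernel $I$ has square zero. Then every point of $X(R)\times_{X'(R)}X'(R')$ lifts to $X(R')$, and the lifts form a torsor under $\Gamma(\ker d\rho)\otimes_{C^\infty(X)}I$.
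\end{itemize}
It holds because $X$ is a retract over $X'$ of an open subset of some $X'\times\R^N$.
\end{conventions}

\section{Higher connections and path groupoids}

\subsection{Lie $\infty$-algebroids and their simplices}

A Lie $\infty$-algebroid $A$ over $M$ is a sheaf of $dg$-algebras on $M$ which, as a sheaf of graded algebras, is locally of the form $C^\infty_M[y^a]$. The generators $y^a$ have positive degree, and there are finitely many in each degree. We write $\Omega(A)$ for the global sections. A morphism $\sigma:A'\to A$ is a map of $dg$-algebras $\sigma^*:\Omega(A)\to\Omega(A')$. For a Lie algebroid, $\Omega(A)=\Gamma(\wedge A^*)$. We call $A$ a \emph{chart} if $M$ is open in a Euclidean space and $\Omega(A)=C^\infty(M)[y^a]$. Lie $\infty$-algebroids form a site, with the open covers of the base.

A manifold $S$ is regarded as the zero algebroid over $S$. Thus $\Omega(S\times TU)$ consists of the forms on $U$ depending smoothly on a parameter in $S$. A \emph{foliation} is an algebroid which is locally of this form.

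\begin{definition}
Let $0\le p\le\infty$. A morphism $\sigma:A'\to A$ is $p$-thin if $\sigma^*$ vanishes on $\Omega^{>p}(A)$. The simplicial presheaf $\PP_p(A)$ on the category of manifolds is
\[\PP_p(A)_k(S):=\{\,p\text{-thin morphisms } S\times T\Delta_k\to A\,\}.\]
We write $\pi_\infty(A)$ for $\PP_\infty(A)$.
\end{definition}

For a Lie algebroid, a simplex $T\Delta_k\to A$ is $p$-thin exactly when it has rank $\le p$ everywhere. The construction of $\pi_\infty(A)$ goes back to Sullivan \cite{Sul}, see \cite{Hen,SS}.

A \emph{Lie $n$-groupoid} is a simplicial manifold $G$ whose horn maps $G_m\to\Lambda^m_iG$ are surjective submersions for $m\ge1$ and diffeomorphisms for $m>n$ \cite{Hen}. We write $[G]$ for the stackification of $S\mapsto G(C^\infty(S))$. It is $n$-truncated, and $[G](M)$ is the space of $G$-bundles on $M$. The bundles $\mathfrak t_k=TG_k|_{G_0}$ form a simplicial vector bundle over $G_0$. Its normalized complex $N_\bullet$ vanishes in degrees $>n$.

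\begin{definition}
The space of smooth functors from $\PP_p(A)$ to $G$ is the derived mapping space $\Rep(\PP_p(A),G):=\Map(\PP_p(A),[G])$.
\end{definition}

\begin{remark}
Since $[G]$ is $n$-truncated, only simplices of dimension $\le n+1$ matter. A point of $\Rep(\PP_n(TM),G)$ is therefore a $G$-bundle on $M$ with coherent holonomies along all simplices of dimension $\le n$. They are smooth in families and satisfy the cocycle relation on every thin $(n+1)$-simplex. For $p>n$ the relation is imposed on all $(n+1)$-simplices.
\end{remark}

\subsection{Connections with values in a Lie $n$-groupoid}

Following Kock \cite{Kock} and Breen-Messing \cite{BM}, we describe connections by their values on infinitesimal simplices. We use the algebraic form of this idea found in \cite{Sev,Pri}. Let $\xi_0,\dots,\xi_m$ be odd variables of degree $-1$ and put $\partial=\sum_i\partial/\partial\xi_i$. For a graded algebra $B$ let
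\[\widehat D^mB:=\big(B\otimes\wedge(\xi_0,\dots,\xi_m)\big)^0.\]
This is the sum of $B^0$ and a nilpotent ideal, so it is a $C^\infty$-ring by Taylor expansion. It is cosimplicial in $m$ through $\xi_i\mapsto\xi_{\phi(i)}$. If $B$ is a $dg$-algebra, let $D^mB\subset\widehat D^mB$ be the kernel of $d+\partial$. Setting $\xi_0=0$ gives an isomorphism
\begin{equation}\label{Dm}
D^mB\cong\bigoplus_{j\le m}B^j\otimes\wedge^j(\xi_1,\dots,\xi_m).
\end{equation}
For $B=\Omega(TM)$ this is the ring of functions on the infinitesimal $m$-simplices of $M$. We define the simplicial set
\[G\la B\ra:=\Tot\, G(D^\bullet B).\]
Its vertices are the cosimplicial homomorphisms $C^\infty(G_\bullet)\to D^\bullet B$. Its edges are the gauge transformations, and its higher simplices are the higher gauge transformations.

\begin{definition}
For $0\le p\le\infty$, the stack $\Conn_p(-,G)$ on the site of Lie $\infty$-algebroids is the stackification of $A\mapsto G\la\Omega(A)^{\le p}\ra$.
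\end{definition}

In particular $\Conn_0(A,G)=[G](M)$. The next lemma says that each further form degree contributes linear data.

\begin{lemma}\label{tower}
Let $B$ be a $dg$-algebra and $q\ge1$.
\begin{enumerate}
\item The map $G\la B^{\le q}\ra\to G\la B^{<q}\ra$ is a Kan fibration. It is an isomorphism for $q>n+1$, and $G\la B\ra=G\la B^{\le n+1}\ra=\Tot_{n+1}G(D^\bullet B)$.
\item Let $x$ be a vertex of $G\la B^{<q}\ra$. For a morphism $B\to B'$ let
\[K(B'):=\Gamma(\mathfrak t_\bullet)\otimes_{C^\infty(G_0)}B'^q,\]
where the module structure comes from $x$. There is a map $c:\partial\Delta[q]\to K(B)$ with the following property. Naturally in $B'$, the fibre of $G\la B'^{\le q}\ra\to G\la B'^{<q}\ra$ over the image of $x$ is isomorphic to the fibre of $K(B')^{\Delta[q]}\to K(B')^{\partial\Delta[q]}$ over the image of $c$.
\item If $G(B^0)$ is a Kan complex, then $G(D^\bullet B)$ is Reedy fibrant, so that $G\la B\ra$ is its homotopy limit.
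\end{enumerate}
\end{lemma}

\begin{proof}
In (\ref{Dm}) the common kernel of the codegeneracies is the top summand $B^m$. A cosimplicial vector space surjects onto its matching objects, so the matching map of $D^\bullet B$ is $D^mB\to D^mB^{<m}$. For $m\ge1$ its kernel $B^m$ has square zero, and $D^mB$ acts on it through $B^0$. By (L), the matching map $G(D^mB)\to G(D^mB^{<m})$ is a Kan fibration. This proves (3).

Replacing $B$ by $B^{\le q}$ leaves the levels $m\le q$ unchanged and makes the higher matching maps isomorphisms. Hence $G\la B^{\le q}\ra=\Tot_qG(D^\bullet B)$, and we have the usual pullback square \cite[VIII.1]{GJ}
\[\xymatrix{
G\la B^{\le q}\ra\ar[r]\ar[d]& G(D^qB)^{\Delta[q]}\ar[d]\\
G\la B^{<q}\ra\ar[r]& G(D^qB)^{\partial\Delta[q]}\times_{G(D^qB^{<q})^{\partial\Delta[q]}}G(D^qB^{<q})^{\Delta[q]}.}\]
The right hand map is a Kan fibration. It is an isomorphism for $q>n+1$, because unique horn fillers above dimension $n$ make each $G(R)$ $(n+1)$-coskeletal. This proves (1).

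The vertex $x$ gives a $q$-simplex of $G(D^qB^{<q})$, totally degenerate in $G(B^0)$, together with a lift of its boundary to $G(D^qB)$. By (L), the pullback of $G(D^qB)$ to this simplex is a principal $K(B)$-bundle over $\Delta[q]$ which has a section. The section trivializes the bundle for $B$ and for every $B'$, and it turns the lift of the boundary into a map $c$. Now (2) follows from the square.
\end{proof}

\subsection{Connections as differential forms}

The following result is the differentiation of simplicial manifolds, proposed by \v Severa \cite{Sev} and developed in \cite{Pri,LRWZ,CdH}. We include a proof of the form that we need.

\begin{proposition}\label{diff}
There is a Lie $\infty$-algebroid $\Lie(G)$ over $G_0$, whose generators in degree $q\ge1$ are dual to $N_q$, and a natural bijection between the vertices of $G\la B\ra$ and the $dg$-algebra maps $\Omega(\Lie(G))\to B$. If a map of Lie $n$-groupoids $G'\to G$ is levelwise a submersion, then in suitable local coordinates $\Lie(G')\to\Lie(G)$ is a coordinate projection.
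\end{proposition}

\begin{proof}
For a graded algebra $B$ let $L(B)$ be the set of cosimplicial homomorphisms $C^\infty(G_\bullet)\to\widehat D^\bullet B$. Then $L(B)=\lim_qL(B^{\le q})$ and $L(B^0)=G_0(B^0)$. We claim that $L(B^{\le q})\to L(B^{<q})$ is onto, and that its fibres are torsors under $\Gamma(N_q)\otimes_{C^\infty(G_0)} B^q$.

By (L), the lifts of a given element are the sections of a torsor over the cosimplicial simplicial set $\Delta[\bullet]$. Its group is $K\otimes V^\bullet$, where $K=\Gamma(\mathfrak t_\bullet)\otimes_{C^\infty(G_0)} B^q$ and $V^m=\wedge^q(\xi_0,\dots,\xi_m)$. The normalization of $V^\bullet$ is $\R\xrightarrow{\cong}\R$ in degrees $q-1$ and $q$. By the Dold-Kan correspondence, the group of maps $\Delta[\bullet]\to K\otimes V^\bullet$ is $\Gamma(N_q)\otimes_{C^\infty(G_0)} B^q$, and $V^\bullet$ is a direct summand of the coinduced object $[m]\mapsto\R^{\Hom([m],[q])}$. So the class of the torsor lies in a direct summand of the group $\mathrm{Ext}^1(\mathbb Z\Delta[q],K)$ of simplicial abelian groups. This group vanishes because $\mathbb Z\Delta[q]$ is projective. The claim follows.

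Let $\mathcal A$ be the algebra of sections of the free graded commutative algebra on the bundles $N_q^*$, $q\ge 1$, placed in degree $q$. We construct $x\in L(\mathcal A)$ inductively. Given its image in $L(\mathcal A^{<q})$, lift it to the subalgebra of $\mathcal A^{\le q}$ generated in degrees $<q$, and add the tautological section of $N_q\otimes N_q^*$. The resulting map $\Hom(\mathcal A,B^{\le q})\to L(B^{\le q})$ is a map of torsors over the previous one, hence a bijection. So $x$ represents $L$. For a map $G'\to G$, the induced homomorphism $\mathcal A\to\mathcal A'$ is dual to $N'_q\to N_q$ modulo decomposables. For a levelwise submersion these bundle maps are onto, which gives the last assertion.

It remains to treat differentials. Apply representability to the non-negative part of $B\oplus\epsilon B$, where $\epsilon^2=0$ and $\epsilon$ has negative degree. This shows that a derivation $\theta:\mathcal A\to B$ of positive degree, along a given homomorphism, is determined by $(\theta\otimes1)x$. Applied to $x+\epsilon\partial x$, it yields a derivation $Q$ of $\mathcal A$ with $(Q+\partial)x=0$. Then $Q^2x=(Q+\partial)^2x=0$, so $Q^2=0$. We put $\Omega(\Lie(G))=(\mathcal A,Q)$. For a $dg$-algebra $B$ and $\phi:\mathcal A\to B$ we have $(d+\partial)\phi x=(d\phi-\phi Q)x$. Hence $\phi x$ takes values in $D^\bullet B$ if and only if $\phi$ is a chain map.
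\end{proof}

\begin{remark}
Suppose that $G_0$ is a point, so that $\Lie(G)$ is an $L_\infty$-algebra $\mathfrak g$. A vertex of $G\la\Omega(TM)^{\le p}\ra$, for $p\ge n$, is then a form
\[\alpha=\alpha^1+\dots+\alpha^n,\qquad\alpha^i\in\Omega^i(M,\mathfrak g^{1-i}),\]
which satisfies the Maurer-Cartan equation in form degrees $\le p$. For $p=n$ only the curvature $(n+1)$-form may be non-zero, which is the fake flatness condition. For a crossed module and $p=2$ these are the local $2$-connections of \cite{BaezS,SW2,AS2}.
\end{remark}

\section{Local theory}

\subsection{Solving the Maurer-Cartan equation along rays}

We use a variant of the gauge flow of \v Severa-\v Sira\v n \cite{SS}. Let $A$ be a chart with coordinates $z=(x^i,y^a)$ and differential $dz^\alpha=Q^\alpha(z)$. Let $U\subset\R^k$ be open and star-shaped about $0$. A morphism $TU\to A$ is a collection of forms $z$ on $U$ with $dz=Q(z)$.

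Let $x_0\in M$, and let $\eta=(\eta^a)$ be arbitrary forms on $U$ of the same degrees as the $y^a$. Put $h(r,w)=rw$, let $\mu^a_r$ be the restriction of $\iota_{\partial_r}h^*\eta^a$ to $\{r\}\times U$, and let $\mu^i_r=0$. Consider the equation
\begin{equation}\label{ode}
\frac{\partial z^\alpha_r}{\partial r}=d\mu^\alpha_r+\sum_\beta\mu^\beta_r\,\frac{\partial Q^\alpha}{\partial z^\beta}(z_r),\qquad z_0=(x_0,0).
\end{equation}
At each point $w\in U$ this is a finite dimensional ordinary differential equation. We put $\Sol(x_0,\eta):=z_1$ wherever the solution exists up to $r=1$. This is an open condition on $w$ and on any smooth parameters, and $\Sol$ is smooth in both.

\begin{lemma}\label{sol}
\begin{enumerate}
\item On its domain, $\Sol(x_0,\eta)$ is a morphism to $A$.
\item If $\sigma=(x,y)$ is a morphism $TU\to A$, then $\Sol(x(0),y)=\sigma$ on all of $U$.
\item $\Sol(x_0,\eta)$ is defined near $w=0$, and its value at $0$ is $(x_0,\eta(0))$.
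\item $\Sol$ commutes with morphisms of charts which are coordinate projections.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=z_r+dr\wedge\mu_r$ and $\Phi=dZ-Q(Z)$. Equation (\ref{ode}) says that $\iota_{\partial_r}\Phi=0$. Since $Q^2=0$, we have $d\Phi^\alpha=-\sum_\beta\Phi^\beta\,(\partial Q^\alpha/\partial z^\beta)(Z)$. Contracting with $\partial_r$ gives a homogeneous linear differential equation for $\Phi$ in the variable $r$. As $\Phi$ vanishes at $r=0$, it vanishes identically, which proves (1). For (2), observe that $Z=h^*\sigma$ satisfies $\Phi=0$ and has the right initial value. At $w=0$ we have $\mu_r=0$ and $d\mu_r^a=jr^{j-1}\eta^a(0)$, where $j$ is the degree of $y^a$. This gives (3). In the situation of (4), the equations for the retained coordinates are the same in both charts.
\end{proof}

\subsection{A non-abelian Poincar\'e lemma}\label{s:poincare}

\begin{proposition}\label{poincare}
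For every manifold $S$, pullback along $S\times T\R^k\to S$ is an equivalence $[G](S)\to\Conn_\infty(S\times T\R^k,G)$.
\end{proposition}

\begin{proof}
Let $\mathrm{pr}:S\times\R^k\to S$ be the projection. Then $\mathrm{pr}^*$ is fully faithful on stacks \cite[Lemma A.2.9]{HA}. So it suffices to show that $\mathrm{pr}^*([G]|_S)$ maps by an equivalence to the stack which $\Conn_\infty$ defines on the open subsets of $S\times\R^k$. We check this on the stalk at a point, which we may take to be $(s_0,0)$. Let $R$ be the ring of germs of functions at $s_0$, and $B$ the algebra of germs of $\Omega(S\times T\R^k)$ at $(s_0,0)$. By Lemma \ref{tower}(1), $G\la-\ra$ preserves filtered colimits. We therefore have to prove that
\begin{equation}\label{stalk}
G(R)\to G\la B\ra
\end{equation}
is a weak equivalence. Surjective submersions have local sections, so $G(R)$ and $G(B^0)$ are Kan complexes and Lemma \ref{tower}(3) applies.

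We use induction on $n$. For $n=0$ the simplicial manifold $G$ is constant, and (\ref{stalk}) is a bijection because $R$ is the ring of closed elements of $B^0$. For $n\ge1$ let $E$ be the d\'ecalage of $G$. Thus $E_m=G_{m+1}$, and the last face maps define a levelwise surjective submersion $\rho:E\to G$. A horn in $E$ is filled by filling two horns in $G$, so $E$ is a Lie $n$-groupoid. It has a simplicial deformation retraction onto the constant simplicial manifold $G_0$. Hence (\ref{stalk}) is an equivalence for $E$.

\smallskip
\noindent{\bf Step 1:} {\em the map (\ref{stalk}) is surjective on components.}
It is enough to lift each vertex of $G\la B\ra$ to $E\la B\ra$. By Proposition \ref{diff}, such a vertex is the germ of a family of morphisms $\sigma_s=(x_s,y_s)$ from $T\R^k$ to $\Lie(G)$, and $\Lie(\rho)$ is locally a coordinate projection. By Lemma \ref{sol}, the family $\Sol\big((x_s(0),0),(y_s,0)\big)$ is a lift near $(s_0,0)$.

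\smallskip
\noindent{\bf Step 2:} {\em the map (\ref{stalk}) is an equivalence on path spaces.}
Let $H=G_0\times_GE$. Then $H_m$ is the manifold of $(m+1)$-simplices whose last face is totally degenerate. The horn map $H_m\to\Lambda^m_iH$ is a base change of $G_{m+1}\to\Lambda^{m+1}_iG$, so $H$ is a Lie $(n-1)$-groupoid. The d\'ecalage of a Kan complex maps to it by a Kan fibration. Therefore the square formed by $H,G_0,E,G$ becomes a homotopy pullback when evaluated on $R$ or on any $D^mB$. By Lemma \ref{tower}(3), it also does so under $-\la B\ra$. We know that (\ref{stalk}) is an equivalence for $G_0$, for $E$ and, by induction, for $H$. Taking homotopy fibres over a pair $f,g\in G_0(R)$, we see that the space of paths from $f$ to $g$ is the same in $G(R)$ and in $G\la B\ra$.
\end{proof}

\subsection{Natural differential forms}\label{s:natural}

Fix $q\ge1$ and put $\square=(-1,1)^q$. Let $\mathcal Y_A$ be the category of families $(S,\sigma)$, where $S$ is a manifold and $\sigma:S\times T\square\to A$ is a morphism. Its arrows are the maps of parameter spaces compatible with $\sigma$. Let $\cO(S,\sigma)=C^\infty(S)$. The cohomology of $\mathcal Y_A$ with coefficients in the presheaf $\cO$ is computed by the standard complex
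\[\cI^b(A):=\prod_{(S_0,\sigma_0)\to\dots\to(S_b,\sigma_b)}C^\infty(S_0).\]
Its $0$-cocycles are the functions on the set of morphisms $T\square\to A$ which are smooth in families. A form $\omega\in\Omega^q(A)$ gives such a function:
\[\ev(\omega)(\sigma):=(\sigma^*\omega)_0(e_1,\dots,e_q).\]

Let $t\in(-\frac12,\frac12)^q$ act on $\square$ as a diagonal matrix, and write $\partial_t$ for $\partial_{t_1}\cdots\partial_{t_q}|_{t=0}$. Let $W_0$ be the endofunctor of $\mathcal Y_A$ which replaces the family $\sigma_s$ by the family $\sigma_s\circ t$, with parameters $(s,t)$. We define chain endomorphisms of $\cI(A)$, natural in $A$, by
\[\Theta_0:=\partial_t\circ W_0^*,\qquad\Theta:=\frac1{q!}\sum_{\pi}\mathrm{sgn}(\pi)\,\pi^*\circ\Theta_0,\]
where $\pi$ runs over the permutations of the coordinates of $\square$. Clearly $\Theta\circ\ev=\ev$.

\begin{lemma}\label{jets}
Let $A$ be a chart. Then $\ev$ is injective, $\Theta$ projects $H^0(\cI(A))$ onto the image of $\ev$, and $\Theta$ vanishes on $H^i(\cI(A))$ for $i>0$.
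\end{lemma}

\begin{proof}
{\bf Step 1:} {\em injectivity.}
Suppose that the monomial $y^{a_1}\cdots y^{a_m}$ occurs in $\omega$ with a coefficient which is non-zero at $x_0$. Split $\{1,\dots,q\}$ into blocks $J_l$ whose sizes are the degrees of the $y^{a_l}$, and put $\eta^a=\lambda\sum_{l:\,a_l=a}dw^{J_l}$. For small $\lambda\ne0$, the morphism $\Sol(x_0,\eta)$ is defined on $\square$. By Lemma \ref{sol}(3), only the chosen monomial contributes to $\ev(\omega)$ on it, and its contribution is non-zero.

\smallskip
\noindent{\bf Step 2:} {\em $\Theta_0$ factors through a single family.}
Let $\sigma=(x,y)$ and $y^a=\sum_Jy^a_J\,dw^J$. For disjoint subsets $J,L\subset\{1,\dots,q\}$ put $u^a_{J,L}(\sigma)=(\partial_Ly^a_J)(0)$. For an arbitrary vector $u=(u^a_{J,L})$ put
\[\eta(u)^a=\sum_{J,L}u^a_{J,L}\,w^Ldw^J,\qquad(t\cdot u)^a_{J,L}=t^{J\cup L}u^a_{J,L}.\]
Taylor's formula, applied successively in $t_1,\dots,t_q$, gives
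\[t^*y=\eta(t\cdot u(\sigma))+\sum_it_i^2\,R_i(\sigma,t).\]
The remainders $R_i$ are forms on $(-2,2)^q$. They are given by explicit integrals, so they depend smoothly on $(\sigma,t)$. We now treat the $t_i^2$ as independent variables $\epsilon_i$. Let $W(S,\sigma)$ be the family
\[(s,t,\epsilon)\mapsto\Sol\Big(x_s(0),\ \eta(t\cdot u(\sigma_s))+\sum_i\epsilon_iR_i(\sigma_s,t)\Big),\]
parametrized by the open set of those $(s,t,\epsilon)$ for which this is defined on the closure of $\square$. Let $W_1(S,\sigma)$ be the subfamily where $\epsilon=0$. Both are endofunctors of $\mathcal Y_A$, and inclusion is a natural transformation $j_1:W_1\to W$. By Lemma \ref{sol}(2), the substitution $\epsilon_i=t_i^2$ is a natural transformation $j_0:W_0\to W$. Since $\partial_t$ kills all multiples of $t_i^2$, we have $\partial_t\circ j_0^*=\partial_t\circ j_1^*$.

Next, let $(Z,\tau)$ be the family $(x_0,u)\mapsto\Sol(x_0,\eta(u))$, parametrized by the open set $Z$ on which it is defined on the closure of $\square$. This set contains all points $(x_0,0)$. The map $(s,t)\mapsto(x_s(0),t\cdot u(\sigma_s))$ is a natural transformation $j$ from $W_1$ to the constant functor $W_2$ with value $(Z,\tau)$.

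A natural transformation gives a chain homotopy between the two pullbacks of standard complexes. Hence, on cohomology,
\[\Theta_0=\partial_t\,j_0^*\,W^*=\partial_t\,j_1^*\,W^*=\partial_t\,W_1^*=\partial_t\,j^*\,W_2^*.\]
The map $W_2^*$ factors through the cohomology of the one point category. So $\Theta_0$ and $\Theta$ vanish in positive degrees.

\smallskip
\noindent{\bf Step 3:} {\em degree zero.}
For a $0$-cocycle $c$, let $g\in C^\infty(Z)$ be its value on $(Z,\tau)$. Step 2 gives $(\Theta_0c)(\sigma)=\partial_t\,g(x(0),t\cdot u(\sigma))$. By the chain rule this is a finite sum of terms
\[f(x(0))\prod_l(\partial_{L_l}y^{a_l}_{J_l})(0),\]
where $f\in C^\infty(M)$ and the sets $J_l,L_l$ partition $\{1,\dots,q\}$. The alternation of such a term vanishes if some $|L_l|\ge2$, since partial derivatives commute. Otherwise it is a constant multiple of the value of $f(x)\bigwedge_ld^{|L_l|}y^{a_l}$ on $(e_1,\dots,e_q)$ at $0$. As $\sigma^*$ commutes with $d$, this lies in the image of $\ev$.
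\end{proof}

\begin{definition}
We denote by $\cJ_p(A)$ the category of foliations $F$ equipped with a $p$-thin morphism $F\to A$. Its arrows are the morphisms over $A$.
\end{definition}

\begin{proposition}\label{vanishing}
Let $A$ be a chart and $1\le q\le p$. Then the map of complexes
\[\Omega^q(A)\to\holim_{F\in\cJ_p(A)}\Omega^q(F)\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Write $\cJ=\cJ_p(A)$. Since $q\le p$, every family $S\times T\square\to A$ is an object of $\cJ$. As a presheaf on $\cJ$, therefore, $\cI^b$ is the product over all chains $(S_0,\sigma_0)\to\dots\to(S_b,\sigma_b)$ in $\mathcal Y_A$ of the presheaves
\[F\mapsto C^\infty(S_0)^{\Hom_{\cJ}(S_b\times T\square,\,F)}.\]
Each factor is coinduced from one object, so its homotopy limit is $C^\infty(S_0)$. Hence $\holim_\cJ\cI\simeq\cI(A)$.

Let $\cI_\infty$ be the colimit of $\cI\xrightarrow{\Theta}\cI\xrightarrow{\Theta}\cdots$. By Lemma \ref{jets}, the composite $\Omega^q\to\cI\to\cI_\infty$ is a quasi-isomorphism on every chart. So it becomes an equivalence after stackification. But $\Omega^q$, as a presheaf of complexes, already satisfies descent, by partitions of unity. It follows that $\ev:\Omega^q\to\cI$ has a left inverse in the derived category of presheaves. Thus
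\[\ev:H^i\big(\holim_\cJ\Omega^q\big)\to H^i(\cI(A))\]
is injective. Its image is fixed by $\Theta$. By Lemma \ref{jets} the image is zero for $i>0$, and it is $\ev(\Omega^q(A))$ for $i=0$.
\end{proof}

\section{Relation between connections and holonomies}

\subsection{Recovering a connection from its pullbacks}\label{s:pullbacks}

\begin{proposition}\label{pullbacks}
For $n\le p\le\infty$, both maps
\[\Conn_p(A,G)\longrightarrow\holim_{F\in\cJ_p(A)}\Conn_p(F,G)\longleftarrow\holim_{F\in\cJ_p(A)}\Conn_\infty(F,G)\]
are equivalences.
\end{proposition}

\begin{proof}
For $V\subset M$ open, put
\[\mathcal C_q(V)=\Conn_q(A|_V,G),\qquad\mathcal R_q(V)=\holim_{F\in\cJ_p(A|_V)}\Conn_q(F,G).\]
Restricting a foliation to the preimage of $V$ is right adjoint to the inclusion $\cJ_p(A|_V)\to\cJ_p(A)$, and right adjoints are cofinal. So $\mathcal R_q$ is a homotopy limit over $\cJ_p(A)$ of direct images of stacks. Hence it is a stack on $M$.

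\smallskip
\noindent{\bf Step 1:} {\em the map $\mathcal C_q\to\mathcal R_q$ is an equivalence for all finite $q\le p$.}
The functor which sends a foliation over $A$ to its base, a manifold over $M$, has a left adjoint given by zero algebroids. So it is cofinal, and $\mathcal R_0(V)\simeq[G](V)=\mathcal C_0(V)$.

Let $q\ge1$ and assume the claim for $q-1$. Every section of $\mathcal C_{q-1}$ is locally equivalent to a vertex $x$ of $G\la\Omega(A|_V)^{<q}\ra$, where $A|_V$ is a chart. Since open subsets of charts are charts, it suffices to compare the homotopy fibres of $\mathcal C_q(V)$ and $\mathcal R_q(V)$ over all such $x$.

For an algebroid $A'$ over $A|_V$, let $K(A')$ be the simplicial vector space which Lemma \ref{tower}(2) attaches to $\Omega(A')$. Let $\mathcal F(A')$ be the fibre of the Kan fibration $K(A')^{\Delta[q]}\to K(A')^{\partial\Delta[q]}$ over the image of $c$. The normalized complex of $K$ is bounded. Its terms are $q$-forms with values in the pullbacks of the bundles $N_k$, so they are direct summands of finite sums of copies of $\Omega^q$. Consequently $K$ is a stack, and by Proposition \ref{vanishing}
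\[K(A|_V)\simeq\holim_{F\in\cJ_p(A|_V)}K(F).\]
Both properties pass to $\mathcal F$. By Lemma \ref{tower} and the left exactness of stackification, $\mathcal F(A')$ is the homotopy fibre of $\Conn_q(A',G)\to\Conn_{q-1}(A',G)$ over the pullback of $x$. The two fibres to be compared are therefore $\mathcal F(A|_V)$ and $\holim_F\mathcal F(F)$, and they agree.

Since $\Conn_q=\Conn_\infty$ for $q\ge n+1$, this proves the proposition for $p>n$. It also deals with the first map for $p=n$.

\smallskip
\noindent{\bf Step 2:} {\em for $p=n$, the map $\mathcal R_{n+1}\to\mathcal R_n\simeq\mathcal C_n$ is an equivalence.}
Take $x$, $K$ and $\mathcal F$ as above, with $q=n+1$. If $F\to A|_V$ is $n$-thin, then $K(A|_V)\to K(F)$ is zero. So $\mathcal F(F)$ is the fibre over $0$, which is the $(n+1)$-fold loop space of $K(F)$. This is contractible, because $N_k=0$ for $k>n$. Hence the homotopy fibre $\holim_F\mathcal F(F)$ over $x$ is contractible.
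\end{proof}

\subsection{The holonomy equivalence}

Let $\Delta^e_k\cong\R^k$ be the affine hull of $\Delta_k$. The proof of the next lemma is a parametrized form of the usual description of the homotopy type of a smooth space, see \cite{Bunk}.

\begin{lemma}\label{shape}
Replacing $\Delta_k$ by $\Delta^e_k$ in the definition of $\PP_p(A)$ gives a naturally equivalent simplicial presheaf. Moreover, there is a natural equivalence
\[\holim_{F\in\cJ_p(A)}\Conn_\infty(F,G)\simeq\Rep(\PP_p(A),G).\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the category of foliations of the form $S\times T\R^k$, and let $X$ be the presheaf of $p$-thin morphisms to $A$. The arrows of $\mathcal E$ have the form $(s,u)\mapsto(f(s),g(s,u))$, so $\ell(S\times T\R^k)=S$ defines a functor to manifolds. By Proposition \ref{poincare}, $\Conn_\infty|_{\mathcal E}\simeq\ell^*[G]$. Every foliation is covered by objects of $\mathcal E$. So $\Conn_\infty$ is an $n$-truncated stack on foliations, and it is the right Kan extension of its restriction to $\mathcal E$ \cite[Appendix A]{Aoki}. The homotopy limit in the statement is therefore
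\[\Map(X|_{\mathcal E},\ell^*[G])\simeq\Map(\ell_!X,[G]),\]
where $\ell_!$ is the homotopy left Kan extension of presheaves. Consider the natural maps
\[(\ell_!X)(S)\longleftarrow|X(S\times T\Delta^e_\bullet)|\longrightarrow|X(S\times T\Delta_\bullet)|=|\PP_p(A)(S)|.\]
The first is defined for any presheaf on $\mathcal E$. The second is defined for any presheaf on the larger category in which the leaves may also be simplices. All three terms preserve homotopy colimits in $X$. So, to prove that the maps are equivalences, we may assume that $X$ is represented by $S'\times TU$ with $U$ convex.

In that case $(\ell_!X)(S)=C^\infty(S,S')$ whenever $S'\times TU$ lies in $\mathcal E$. The other two terms are the product of $C^\infty(S,S')$ with the simplicial set of smooth maps $g$ from $S\times\Delta^e_\bullet$, respectively $S\times\Delta_\bullet$, to $U$. These simplicial sets are contractible. Indeed, fix $u_0\in U$ and a smooth $\chi:\R\to[0,1]$ with $\chi(0)=0$ and $\chi(1)=1$. A $k$-simplex of $\Delta[1]$ determines an affine function $\lambda$ on $\Delta^e_k$, and $(g,\lambda)\mapsto(1-\chi(\lambda))g+\chi(\lambda)u_0$ is a simplicial contraction.
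\end{proof}

\begin{theorem}\label{main}
Let $G$ be a Lie $n$-groupoid, $A$ a Lie $\infty$-algebroid and $n\le p\le\infty$. There is an equivalence
\[\Hol:\Conn_p(A,G)\xrightarrow{\ \simeq\ }\Rep(\PP_p(A),G),\]
natural in $A$ and $G$. Up to a contractible space of choices, it is the only map which is natural in $A$ and preserves the underlying bundle. Uniqueness also holds if $A$ ranges over any full subcategory containing all the $S\times T\R^k$.
\end{theorem}

\begin{proof}
We define $\Hol$ as the composite of the equivalences in Proposition \ref{pullbacks} and Lemma \ref{shape}. When $A$ is a manifold $S$, all the spaces involved are $[G](S)$ and $\Hol$ is the identity. On both sides the underlying bundle is obtained by pullback along the zero section $M\to A$. So, for a natural map, preserving the underlying bundle amounts to being the identity on manifolds.

For uniqueness, let $\mathcal N$ be the space of natural maps $\Conn_p(-,G)\to\Rep(\PP_p(-),G)$. We show that restriction to manifolds, $\mathcal N\to\Map([G],[G])$, has empty or contractible fibres. By Lemma \ref{shape} we may use the simplices $\Delta^e_k$. Then $\Rep(\PP_p(A),G)$ is the homotopy limit of the cosimplicial space $\Phi^k(A)=\Map(\PP_p(A)_k,[G])$, and so
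\[\mathcal N=\holim_{k}\Map(\Conn_p,\Phi^k).\]
These spaces are $n$-truncated. Hence the map from $\mathcal N$ to the partial homotopy limit over $k\le n$ has empty or contractible fibres. For $k\le n\le p$ every $k$-simplex is $p$-thin, so $\Phi^k$ is the right Kan extension of $[G]$ along $S\mapsto S\times T\Delta^e_k$. Moreover, $\Conn_p$ and $\Conn_\infty$ agree on $S\times T\Delta^e_k$. By Proposition \ref{poincare},
\[\Map(\Conn_p,\Phi^k)\simeq\Map\big(\Conn_\infty(-\times T\Delta^e_k,G),[G]\big)\simeq\Map([G],[G]),\]
compatibly with the cosimplicial maps. The category of $[k]$ with $k\le n$ has a terminal object, so the partial limit is the term $k=0$. This proves the assertion. The fibre over the identity contains $\Hol$, so it is contractible.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Take $A=TM$, $p=n$ and pass to the fibre over a bundle in $[G](M)$. The theorem then identifies the fake flat connections on that bundle with the smooth thin parallel transports on it. For Lie groups and crossed modules this is a simplicial form of the results of \cite{SW1,SW2,SW3}.
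\item For $G=K(U(1),n)$, the simplicial abelian group $G\la\Omega(TM)^{\le n}\ra$ corresponds to the Deligne complex. So the differential characters of degree $n+1$ are the $n$-th cohomology of $\PP_n(TM)$ with coefficients in the sheaf $U(1)$. Scalbi \cite{Scalbi} proved this for a different notion of thinness.
\item For $p=\infty$ we obtain a form of Lie's second theorem without any integrability assumption. Every morphism $A\to\Lie(G)$ integrates to a map of stacks $\pi_\infty(A)\to[G]$, and every such map arises in this way locally on $M$.
\end{enumerate}
\end{remark}

\subsection{Representations up to homotopy}

The differential of a representation up to homotopy can have jumping rank, so these objects are not covered by Theorem \ref{main}. We treat them directly, at the level of cochains.

A cochain on $\pi_\infty(A)$ is \emph{smooth} if its value on every family $S\times T\Delta_q\to A$ is a smooth function on $S$. By \cite[24.5]{KM} this remains true when the parameters range over a convex set with non-empty interior. Let $C_{\mathrm{sm}}(A)$ be the algebra of normalized smooth cochains, with the cup product and the simplicial differential. Its degree zero part is $C^\infty(M)$.

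\begin{definition}
An object of the $dg$-category $\Rep^{\mathrm{sm}}_\infty(\pi_\infty(A))$ is a graded vector bundle $E$ of finite rank over $M$, with a differential which makes $\Gamma(E)\otimes_{C^\infty(M)}C_{\mathrm{sm}}(A)$ a right $dg$-module. Morphisms are module maps of arbitrary degree. The $dg$-category $\Rep_\infty(A)$ is defined in the same way, using $\Omega(A)$.
\end{definition}

As in \cite{AS1}, a smooth representation amounts to operators $\beta^q(\sigma)$ of degree $1-q$, from the fibre of $E$ at the last vertex of $\sigma$ to the fibre at the first one. They depend smoothly on the $q$-simplex $\sigma$ and satisfy the structure and unitality equations.

We first construct a differentiation functor, as was done for Lie groupoids in \cite{AS0}. Let $U$ be a simplex or an open cube, and let $C(U)$ be the algebra of normalized smooth cochains $c(u_0,\dots,u_q)$ of the pair groupoid of $U$. The classical van Est map
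\[\ve(c)_u(v_1,\dots,v_q)=\sum_\pi\mathrm{sgn}(\pi)\,\partial_t\,c(u,u+t_1v_{\pi(1)},\dots,u+t_qv_{\pi(q)})\]
is a morphism of differential graded algebras $C(U)\to\Omega(TU)$. Integration over affine simplices is a chain map $I$ with $\ve\circ I=\id$. Both are natural for affine maps. A morphism $\sigma:TU\to A$ induces $\sigma^*:C_{\mathrm{sm}}(A)\to C(U)$, by restricting $\sigma$ to affine simplices.

\begin{lemma}\label{psi}
There is a unique map $\Psi:C_{\mathrm{sm}}(A)\to\Omega(A)$ with $\sigma^*\Psi(c)=\ve(\sigma^*c)$ for all simplices $\sigma$. It is a surjective morphism of differential graded algebras.
\end{lemma}

\begin{proof}
By the injectivity in Lemma \ref{jets}, a form on $A$ is determined by its pullbacks to simplices. This gives uniqueness, so we may construct $\Psi$ on a chart. Let $c$ have degree $q\ge1$. The function $\tau\mapsto\ve(\tau^*c)_0(e_1,\dots,e_q)$ on morphisms $\tau:T\square\to A$ is smooth, and it is fixed by $\Theta$ because $\ve$ is natural. By Lemma \ref{jets} it equals $\ev(\Psi(c))$ for a unique form $\Psi(c)$. Composing a simplex $\sigma$ with small affine maps $\square\to\Delta_k$ gives the required identity in the interior of $\Delta_k$, and hence everywhere. Since $\ve$ is a multiplicative chain map, so is $\Psi$. Integration of forms over simplices is a right inverse.
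\end{proof}

Extension of scalars gives a $dg$-functor $\Psi:\Rep^{\mathrm{sm}}_\infty(\pi_\infty(A))\to\Rep_\infty(A)$.

\begin{proposition}\label{ff}
The functor $\Psi$ induces quasi-isomorphisms on all complexes of morphisms.
\end{proposition}

\begin{proof}
Fix smooth representations $E$ and $E'$. By Lemma \ref{psi}, $\Psi$ is surjective on their complex of morphisms, so we must show that its kernel is acyclic. We use acyclic models.

For a $k$-simplex $\sigma$, pull $E$ and $E'$ back to the pair groupoid of $\Delta_k$. Let $\mathcal K(\sigma)$ be the kernel of $\ve$ on the resulting complex of morphisms, and denote its differential by $d$. These complexes are uniformly bounded below. An affine map $\phi:\Delta_l\to\Delta_k$ induces $\phi^*:\mathcal K(\sigma)\to\mathcal K(\sigma\phi)$. We call a collection of linear operators $g_\sigma$ on the $\mathcal K(\sigma)$ \emph{natural} if it commutes with all $\phi^*$. We call it \emph{smooth} if, over smooth families of simplices, it sends smooth families of cochains to smooth families.

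\smallskip
\noindent{\bf Step 1:} {\em there is a smooth contraction $h$.}
Let $o$ be the first vertex of $\Delta_k$. By the structure equations, the operators $\pm\beta^{q+1}(u_0,\dots,u_q,o)$ define a closed morphism from the constant representation on the complex $E_o$ to $\sigma^*E$. Its leading term $\beta^1(u,o)$ has the homotopy inverse $\beta^1(o,u)$, with homotopies given by $\beta^2$. These data give a contraction $\kappa$ of the cone of the leading term, by a polynomial formula. If $D$ is the full differential of the cone, then $[D,\kappa]=1-\nu$, where $\nu$ is closed and lowers the degree in the vector bundle. So $\nu$ is nilpotent, and $\kappa(1-\nu)^{-1}$ contracts the cone. Thus $\sigma^*E$ is homotopy equivalent to a constant representation, by data which are smooth in $\sigma$. The same holds for $E'$.

The kernel of $\ve$ is an ideal, so composition with these data preserves it. Hence $\mathcal K(\sigma)$ is smoothly homotopy equivalent to $\Hom(E_o,E'_o)\otimes\mathfrak K$, where $\mathfrak K$ is the kernel of $\ve$ on $C(\Delta_k)$. Now $\mathfrak K$ lies in positive degrees, and it is contracted by $c\mapsto(1-I\circ\ve)\,c(o,-,\dots,-)$.

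\smallskip
\noindent{\bf Step 2:} {\em making operators natural.}
The normalization projection followed by $1-I\circ\ve$ projects arbitrary smooth scalar cochains onto $\mathfrak K$. Write the bundles $E$ and $E'$ as direct summands of trivial bundles on $M$. Applying this projection to matrix entries, and then projecting back to the summands, gives a smooth natural projection $\Pi_\sigma$ from arbitrary smooth $\Hom$-valued cochains onto $\mathcal K(\sigma)$.

Given a smooth collection $g$, we define $\overline g_\sigma(b)$ by applying $\Pi_\sigma$ to the cochain
\[(u_0,\dots,u_q)\mapsto(g_{\sigma\phi}\,\phi^*b)(v_0,\dots,v_q).\]
Here the $v_i$ are the vertices of $\Delta_q$, and $\phi$ is the affine map with $\phi(v_i)=u_i$. Then $\overline g$ is smooth and natural. Moreover, if $g\circ d$ is natural, then $\overline g\circ d=g\circ d$.

\smallskip
\noindent{\bf Step 3:} {\em there is a smooth natural contraction.}
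We construct $s^j:\mathcal K^j\to\mathcal K^{j-1}$ inductively, starting with $s^j=0$ in very negative degrees. Suppose that $s^jd+ds^{j-1}=1$. Then $(1-ds^j)d=0$. So $g=(1-ds^j)h$ satisfies $gd=(1-ds^j)(1-dh)=1-ds^j$, which is natural. By Step 2, $s^{j+1}=\overline g$ satisfies $s^{j+1}d+ds^j=1$.

Finally, let $c$ be a closed morphism with $\Psi(c)=0$. Then $\sigma^*c\in\mathcal K(\sigma)$ for all $\sigma$. Define a smooth cochain on $q$-simplices by $b(\sigma)=(s_\sigma\sigma^*c)(v_0,\dots,v_q)$. By naturality, $\sigma^*b=s_\sigma\sigma^*c$ for all $\sigma$. Therefore $b$ is normalized, $\Psi(b)=0$ and $db=c$.
\end{proof}

We now recall what we need about the $\mathsf A_\infty$-functor $\int$ of \cite{AS1}, and of \cite[Theorem 5.13]{HP} for Lie $\infty$-algebroids. It keeps the underlying complex of vector bundles. The value of an integrated representation or morphism on a $q$-simplex $\sigma$ is computed from the pullback along $\sigma$, in any trivialization, by a series of iterated integrals. Apart from the summand $\id$ in $\beta^1$, the first term of the series is, up to sign, the ordinary integral of the $q$-form component. The other terms are iterated integrals of $r\ge2$ forms whose degrees add up to $q+r-1$. These series, and those for the higher components of $\int$, converge with all derivatives in parameters. So $\int$ takes values in $\Rep^{\mathrm{sm}}_\infty(\pi_\infty(A))$.

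\begin{theorem}\label{linear}
For every Lie $\infty$-algebroid $A$, the integration functor
\[\int:\Rep_\infty(A)\to\Rep^{\mathrm{sm}}_\infty(\pi_\infty(A))\]
is a quasi-equivalence, and so is the differentiation functor $\Psi$.
\end{theorem}

\begin{proof}
Pull back along a simplex $\sigma$ and trivialize the bundles. On an affine $q$-simplex of diameter $\epsilon$ in $\Delta_k$, the terms with $r\ge2$ add up to $O(\epsilon^{q+1})$. So $\ve$ kills them. Since $\ve\circ I=\id$, the composite $\Psi\circ\int$ fixes each homogeneous component of a representation or morphism, up to a universal sign which depends on conventions. In any convention it is thus an involution on objects and a bijection on complexes of morphisms. In particular $\Psi$ is surjective on objects, and by Proposition \ref{ff} it is a quasi-equivalence. Since $\Psi$ and $\Psi\circ\int$ are quasi-equivalences, so is $\int$.
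\end{proof}

\begin{remark}
Taking morphisms out of the trivial representation gives a de Rham theorem: the cohomology of any Lie $\infty$-algebroid $A$ with coefficients in a representation up to homotopy $E$ is the smooth cohomology of $\pi_\infty(A)$ with coefficients in $\int E$.
\end{remark}

\end{document}
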